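\documentclass[11pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\newcommand{\mypara}[1]{\smallskip\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\def\Ex{{\mathbb{E}}}
\DeclareMathOperator{\polylog}{polylog}

\title{Wireless Broadcast under Interference and Unknown Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{broadcast} in the plain physical (SINR) model: nodes use a common power level, have neither carrier sense nor knowledge of their positions, and stay silent until the message reaches them. In terms of the number $n$ of nodes and the diameter $D$, the best known randomized algorithm takes $O(D\log^2 n)$ rounds, against a lower bound of $\Omega(D+\log n)$. We give an algorithm that takes $O(D\log n)$ rounds. We also show that, for $D\ge\log n$, every algorithm needs $\Omega(D\log n/\log D)$ rounds, even in the Euclidean plane. Hence the time $O(D+\polylog n)$, which is attainable when all nodes are awake from the start, is impossible here. The best $g$ in a bound of the form $O(D\cdot g(n)+\polylog n)$ is determined up to a factor $\log\log n$.
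\end{abstract}

\section{Introduction}

A message crosses a wireless network by being \emph{relayed}. Each transmission may inform one new node or a great many, and the new nodes are not told which. If too many of them forward the message together, their signals collide. If they are too cautious, the message stalls. We ask \emph{how much time each hop must cost} when the density of the network is unknown.

Attenuation complicates the question in two opposite ways. Nearby nodes can hear each other while many distant ones transmit, so a crowd can learn about itself. On the other hand, the signals of a crowd add up, and disturb nodes far outside the range of any one member. Graph models have neither effect, so neither their algorithms nor their lower bounds carry over.

\mypara{Problem and setting}
In the \emph{broadcast} problem, a source must deliver a message to all nodes of an unknown network. We use the SIN{}R model with uniform power and no further capabilities. Wake-up is \emph{non-spontaneous}: a node may transmit only after it has received the message. As usual, time is measured against the diameter $D$ of the graph of links that are slightly shorter than the transmission range. Node positions are arbitrary.

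\mypara{Our results}
We give a randomized algorithm that completes broadcast in $O(D\log n)$ rounds with high probability, in the plane and in every fading metric (Thm.~\ref{T:upper}). This improves the $O(D\log^2 n)$ bound of Jurdzi\'nski et al.\ \cite{JKRS14}, and reaches the time known for nodes equipped with coordinates or carrier sense.

We also prove a lower bound of $\Omega(D\log n/\log D)$ for $D\ge\log n$ (Thm.~\ref{T:lower}). To our knowledge, it is the first randomized lower bound in this setting that exceeds $D+\log n$. It settles, in the negative, whether the $O(D+\polylog n)$ time known for spontaneous wake-up \cite{HT18,HT21} can be achieved without it. The two bounds do not quite meet. They differ by a factor $O(\log D)$, which is $O(\log\log n)$ for polylogarithmic diameter.

The analysis uses a thinning step of Halld\'orsson and Tonoyan \cite[Sec.~5]{HT17}, who used it to compare link capacity with and without Rayleigh fading. They compare a vector of transmission probabilities with a uniformly scaled-down copy, keep only the part that suffers small expected interference, and turn that part into actual receptions by random thinning and Markov's inequality. Our algorithm also involves scaling: the nodes test their probabilities at several scales, and hand over to the next hop only what has passed a test. Two observations make this work at a constant cost per step. First,
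\begin{quote}
\emph{a node should raise its probability only when it hears the previous hop,}
\end{quote}
which caps the growth of a crowd, however large it is. Second,
\begin{quote}
\emph{every crowd contains a spot where the expected interference is small,}
\end{quote}
and at that spot more probability can be removed than the whole crowd gains.

\mypara{Related Work}
In graph-based radio networks, randomized broadcast takes $O(D\log n+\log^2n)$ rounds \cite{BGI92} and needs $\Omega(D\log(n/D))$ rounds \cite{KM98}. Our use of clusters of random size follows the latter proof.

In the SINR model, $O(D\log n+\log^2 n)$ rounds suffice if nodes know their coordinates \cite{JKRS13}, and $O(D\log n)$ suffice with carrier sense \cite{HTWY17}. Without such features, Daum et al.\ \cite{DGKN13} obtained $O(D\log n\log^{\alpha+1}\Delta)$, where $\Delta$ is the ratio of the longest to the shortest link. This was improved to $O((D+\log n)\log^{\alpha+1}\Delta)$ in \cite{HHL15}. The bound of \cite{JKRS14} is the best we know that is free of $\Delta$. The $\Omega(\log n)$ term comes from breaking the symmetry of two nodes with high probability \cite{FGKN16}.

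From \cite{JKRS14} we take the plan of raising probabilities geometrically from about $1/n$, and of creating interference on purpose in order to detect nearby nodes; see also \cite{HT18}. In \cite{JKRS14}, each increase takes $\Theta(\log n)$ rounds, so that no region is ever overloaded. We spend $O(1)$ rounds, and must therefore recover from overloads. Using a known transmitter in place of collision detection goes back to Kowalski and Pelc \cite{KP05}.

\section{Models and Formulations}

\subsection{Communication Model}

The nodes are distinct points of a metric space with distance $d$. We write $B(v,r)$ for the set of nodes within distance $r$ of $v$. The metric is \emph{fading}: there are constants $\lambda\ge1$ and $\nu\in(0,\alpha)$ such that, for $0<r\le s$, a ball of radius $s$ contains at most $\lambda(s/r)^\nu$ nodes at pairwise distance at least $r$. Here $\alpha$ is the path-loss exponent. The main example is the plane with $\alpha>2$.

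In each synchronous round, a node either transmits or listens. We scale distances so that the transmission range is $1$. When the set $S$ transmits, a listener $v$ \emph{decodes} $u\in S$ if and only if
\begin{equation}\label{E:sinr}
d(u,v)^{-\alpha}\ \ge\ 1+\beta\sum_{y\in S\setminus u}d(y,v)^{-\alpha},
\end{equation}
where $\beta>1$ is the threshold and the term $1$ is the noise. Thus a decoded sender lies within distance $1$, and is strictly nearer than every other transmitter. A node that decodes nothing learns nothing else about the round.

\subsection{Broadcast}

Fix $\varepsilon\in(0,1/2)$. The \emph{communication graph} joins the nodes at distance at most $1-\varepsilon$. It is connected and has diameter $D$. The nodes have private random coins, and know the parameters $\alpha,\beta,\varepsilon,\lambda,\nu$ and an upper bound $n\ge2$ on the number of nodes. All constants may depend on these five parameters, but on nothing else. Initially only the source is \emph{informed}. A node becomes informed when it first decodes a transmission, and listens until then.

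\subsection{Technical Preliminaries}

For a non-negative vector $q$ indexed by the nodes, let $q(U)=\sum_{u\in U}q_u$. Put $w(u,v)=(1+d(u,v))^{-\alpha}$. We measure the load near $v$ in two ways:
\[
I_q(v)=\sum_u q_u\,w(u,v),\qquad \Phi_q(v)=\sum_u q_u\,e^{-d(u,v)} .
\]
By the triangle inequality, $I_q(u)\le(1+d(u,v))^\alpha I_q(v)$.

Summing over rings of doubling radius gives the \emph{area argument}: if the nodes of a set $X$ are at pairwise distance at least $r$, then $\sum_{u\in X}(1+d(u,v)/r)^{-\alpha}=O(1)$ for every $v$. Fix a maximal set $Z$ of nodes at pairwise distance at least $1$. There is a constant $C_0\ge1$ such that, for all $u,v$ and $q$,
\begin{align}
&\sum_{z\in Z}w(v,z)\le C_0, &&\sum_{z\in Z}w(u,z)w(z,v)\le C_0\,w(u,v),\label{E:kernel}\\
&\Phi_q(v)\le C_0\,I_q(v), && I_q(v)\le C_0\sum_{z\in Z}w(v,z)\Phi_q(z).\label{E:loads}
\end{align}
The first inequality is the area argument. The second follows from it, since $w(u,z)w(z,v)\le2^\alpha w(u,v)(w(u,z)+w(z,v))$. The third holds term by term. For the fourth, charge each node to a nearest point of $Z$.

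The next lemma is the thinning step of \cite{HT17}, in the form we need.

\begin{lemma}\label{L:thin}
There is a constant $c_1\in(0,1]$ with the following property. Suppose that each node $y$ transmits independently with probability at most $x_y$, and that $I_x(v)\le c_1$. If $0<d(u,v)\le1-\varepsilon/2$, then, given that $u$ transmits, $v$ decodes $u$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $s=((1-\varepsilon/2)^{-\alpha}-1)/\beta$. Put $a(y)=\min\{1,d(y,v)^{-\alpha}/s\}$, with $a(v)=1$, so that $a(y)=O(w(y,v))$. If the sum of $a(y)$ over the transmitters other than $u$ is below $1$, then $v$ listens and (\ref{E:sinr}) holds. This sum has expectation $O(c_1)$, and Markov's inequality applies.
\end{proof}

\section{Comparing to Spontaneous Wake-up}

We first show that a cost per hop cannot be avoided.

\begin{theorem}\label{T:lower}
Let $n$ be large and $\log n\le D<n$. For every randomized broadcast algorithm there is a network in the plane, with at most $n$ nodes and diameter at most $D$, on which the algorithm takes $\Omega(D\log n/\log D)$ rounds with probability at least $1/2$. This holds even with a global clock and messages of unbounded size.
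\end{theorem}

The network consists of many parallel chains of clusters of random sizes. To get through a cluster, the algorithm must in effect guess its size. A guess that is too small makes the cluster jam the entire network, so all chains share a single bit of feedback on their wrong guesses.

\subsection{Clusters Can Hide Their Size}

Set
\[
h=\lfloor D/4\rfloor,\quad \delta=\frac1{4h^4},\quad F=\lceil(3h)^\alpha\rceil+2,\quad k=\left\lceil\frac{2F+8\ln(1/\delta)}{\delta}\right\rceil .
\]
We define binary trees $U_0,U_1,\dots$, whose leaves will be nodes. The tree $U_0$ is a single leaf. To build $U_j$, list $h^2$ \emph{groups} one after another. Each group consists of $k$ copies of each of $U_0,\dots,U_{j-1}$, called \emph{pieces}. Join the first two pieces of the list under a new root, join the result with the third piece, and so on. Thus the sibling of any piece but the first contains exactly the earlier pieces. By induction, $U_j$ has at most $(2h^2k)^j$ leaves.

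Let $H=\lfloor c\log n/\log D\rfloor$ for a small constant $c>0$. If $H=0$, a path with $D$ edges of length $1-\varepsilon$ proves the theorem, so assume $H\ge1$. Since $k=h^{O(1)}$ and $D\ge\log n$, we can choose $c$ so that $H\le h$ and $2h+h^2(2h^2k)^H\le n$. Let $T=\lfloor hH/16\rfloor$.

The network is built on a comb of \emph{sites}, with spacing $\ell\in(1/2,1-\varepsilon)$. The \emph{spine} consists of the sites $(x\ell,0)$, $1\le x\le2h$. Each holds one node, the first being the source. There are $h$ \emph{teeth}, the $i$-th consisting of the sites $(2i\ell,y\ell)$, $1\le y\le h$. Each tooth site $x$ draws a \emph{class} $j_x\in\{1,\dots,H\}$ uniformly and independently, and holds a copy of $U_{j_x}$. The leaf whose path from the root is the bit string $b_1b_2\cdots$ is placed at horizontal offset $\sum_i b_i\theta^i$ from the site.

We choose $\ell$ so that (\ref{E:sinr}) never holds with equality when the listener is at one site and at most $n$ transmitters are at other sites. This excludes finitely many values. For small enough $\theta>0$, the diameter is at most $4h\le D$, and the following two rules hold.
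\begin{itemize}
\item[(a)] If a site has no transmitter, all its nodes decode what they would if every node were moved to its site.
\item[(b)] Otherwise, for a listener $v$ at the site, take the smallest subtree that contains both $v$ and a transmitter. If it has exactly one transmitter, $v$ decodes that one. If it has more, $v$ decodes nothing.
\end{itemize}
Rule (a) holds by continuity. For (b), the transmitters in that subtree are all at distance $\theta^i(1+O(\theta))$ from $v$, for a common $i\ge1$. All other transmitters are at distance $\Omega(\theta^{i-1})$. So they and the noise are negligible, and the rule follows from $\beta>1$.

\subsection{Wrong Guesses Reveal Only One Bit}

An \emph{input} $\sigma$ is a sequence whose terms are messages or the symbol $\bot$, for nothing decoded. The \emph{run} of a tree on $\sigma$ is the following execution of the algorithm by its leaves. In a round $t$ in which some leaf transmits, receptions follow rule (b). In any other round $t$, every leaf receives $\sigma(t)$.

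We define an \emph{ideal execution}, in which each site $x$ performs the run of its tree, with its own coins, on an input $\sigma_x$. Initially the spine sites are \emph{open} and the tooth sites are \emph{closed}. Suppose that the inputs are defined for the rounds before $t$. For a closed site $x$, the \emph{guess} $m_x(t)$ is the least $i\in\{0,\dots,H\}$ such that the run of $U_i$ on $\sigma_x$, with fresh coins, has a transmitter in round $t$ with probability at least $\delta$. If there is no such $i$, then $m_x(t)=\infty$. Round $t$ has two steps.
\begin{enumerate}
\item Open every closed site with $m_x(t)=j_x$.
\item If some closed site has $m_x(t)<j_x$, call the round \emph{loud} and set $\sigma_y(t)=\bot$ for all sites $y$. Otherwise, let $\sigma_y(t)$ be what rule (a) gives at $y$ when only the transmitters at open sites other than $y$ are counted.
\end{enumerate}
The inputs do not depend on the coins of a site for as long as that site is closed.

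\begin{lemma}\label{L:ideal}
With probability at least $3/4$, the real and the ideal executions agree for $T$ rounds.
\end{lemma}
\begin{proof}
Fix a site $x$, a round $t\le T$, all classes, and the coins of all other sites. This determines whether $x$ is closed after step 1 of round $t$. If it is, this also determines $m_x(t)$ and the first $t-1$ terms of $\sigma_x$. In that case we impose the following requirement.
\begin{itemize}
\item If $m_x(t)>j_x$, then $x$ has no transmitter in round $t$.
\item If $m_x(t)<j_x$, run each of the $k$ copies of $U_{m_x(t)}$ in group $t$ of $x$ \emph{separately} on $\sigma_x$, with its own coins. Then at least $F$ of these runs have a transmitter in round $t$.
\end{itemize}
The first fails with probability at most $\delta$, by the definition of the guess. The second fails with probability at most $e^{-k\delta/8}\le\delta$, by the Chernoff bound. There are at most $h^4$ pairs $(x,t)$, so with probability at least $3/4$ all requirements hold. Assume that they do.

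\begin{claim}
If $x$ is closed in round $t\le T$ and $m_x(t)<j_x$, then group $t$ of $x$ has at least $F$ transmitters in round $t$ of the ideal execution.
\end{claim}
\begin{proof}
We use induction on $t$. It suffices to show that each piece $X$ of group $t$ receives, in the rounds $t'=1,\dots,t-1$ in turn, the same as in its separate run. If $X$ has a transmitter in round $t'$, this follows from rule (b). Suppose that it has none. If $m_x(t')>j_x$, the whole site is silent and $X$ receives $\sigma_x(t')$. If $m_x(t')<j_x$, the round is loud and $\sigma_x(t')=\bot$. The sibling of $X$ contains group $t'$, which has at least $F\ge2$ transmitters, so $X$ indeed decodes nothing.
\end{proof}

We now compare the two executions round by round. A site with a transmitter follows rule (b) in both. In a round that is not loud, all closed sites are silent, so each silent site $y$ really receives $\sigma_y(t)$. In a loud round there are at least $F$ transmitters, and distinct sites are at distance between $\ell$ and $3h\ell$. Since $(F-1)(3h\ell)^{-\alpha}>\ell^{-\alpha}$, silent sites really decode nothing.
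\end{proof}

\begin{proof}[Proof of Thm.~\ref{T:lower}]
Consider the ideal execution. A closed site whose input has so far been $\bot$ is uninformed, so its guess is $\infty$. Since $2\ell>1$, a tooth site can get a message only from an open neighbor in its tooth or, if it is the first site of the tooth, from the spine. Hence the sites of a tooth open in order, at most one per round. To inform all nodes, at least $h(h-1)\ge s:=\lceil h^2/2\rceil$ tooth sites must open.

Fix the coins of every site for every possible class, and suppose that $s$ sites open within $T$ rounds. Record which rounds are loud, and the pairs (round, tooth) of the first $s$ openings, in lexicographic order. There are at most $2^T\binom{hT}{s}$ possible records. From a record we can replay the inputs round by round, up to the $s$-th opening, because the class of a site equals its guess when it opens. So the record determines the classes of $s$ specific sites, and it occurs with probability at most $H^{-s}$. Using $T\le hH/16\le s/8$, the probability of $s$ openings is at most
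\[
2^T\left(\frac{ehT}{sH}\right)^s\le\left(\frac{2^{1/8}e}{8}\right)^s\le\frac14 .
\]
By Lemma~\ref{L:ideal}, the real broadcast is unfinished after $T=\Omega(D\log n/\log D)$ rounds with probability at least $1/2$. By averaging, the same is true for some fixed choice of classes.
\end{proof}

Taking $D=\lceil\log^a n\rceil$ gives the separation from spontaneous wake-up.

\begin{corollary}\label{C:sep}
Let $a\ge1$ be fixed. If an algorithm completes broadcast in $O(D\cdot g(n)+\log^a n)$ rounds, in expectation or with high probability, then $g(n)=\Omega(\log n/\log\log n)$.
\end{corollary}

\paragraph{Remark.} Unique identifiers from $\{1,\dots,n^3\}$ do not help the algorithm. Independent uniform identifiers can be viewed as part of the coins, and they are distinct with probability at least $1-1/n$. Nor does it help to know the number of nodes within a factor $2$: use the construction with $n/2$ in place of $n$, and put a fixed tree with $n/2$ further leaves at the site of the source.

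\section{Broadcasting under Unknown Density}

\begin{theorem}\label{T:upper}
There is a randomized algorithm that, in every fading metric, informs all nodes within $O(D\log n)$ rounds with probability at least $1-1/n$.
\end{theorem}

Call $N(v)=B(v,\varepsilon/4)$ the \emph{vicinity} of $v$. The algorithm runs in \emph{epochs}. Each node $u$ enters an epoch with a value $p_u\in[0,1]$, which is $0$ if $u$ is uninformed. We say that $p$ is \emph{sparse} if $\Phi_p(v)\le C_1$ for all $v$, and that $p$ \emph{covers} $v$ if $p(N(v))\ge c_0$. Each epoch will keep $p$ sparse and extend the covered set by one hop.

The constants are fixed in the following order. Let $K=\lceil(4/\varepsilon)^\alpha\rceil$. Lemma~\ref{L:remove} below provides constants $\eta_0$ and $c_2$ that depend only on the model parameters. Set
\begin{gather*}
\eta=\min\Big\{\eta_0,\frac{c_2}{48},\frac1K\Big\},\qquad \tau=\frac{\eta}{100},\qquad c_0=\frac{\tau^2}{64K},\qquad C_1=18C_0^3+1,\\
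V_0=\frac{36C_0}{\tau},\qquad \gamma=\frac{c_1}{C_0^2C_1+2^\alpha C_0V_0},\qquad R=\Big\lceil\frac{2}{\gamma c_0}\Big\rceil .
\end{gather*}
Next, $L=2^J$ is a constant power of two, large enough for Lemma~\ref{L:add}. Finally, in this section $T=\lceil C\ln n\rceil$, where $C$ is large compared with all earlier constants.

\paragraph{Algorithm.} Initially $p_u=\eta$ at the source and $p_u=0$ elsewhere. Every transmission carries the source message and the index of the round within the epoch.

An epoch opens with an \emph{announcement} of $RT$ rounds, in each of which every node $u$ transmits with probability $\gamma p_u$. Then each informed node takes the \emph{weight} $q_u=\eta/n$. All other nodes have weight $0$ for the rest of the epoch. There follow $T$ \emph{phases}, each with three parts.
\begin{enumerate}
\item \emph{Crowd tests.} For each $j=0,\dots,J$, run a test of $K+1$ rounds. Node $u$ picks at most one of the first $K$ rounds, each with probability $q_u/2^j$. If it picks one, it transmits in that round and again in the last round. A node is \emph{crowded} if, in some test, it decodes a sender in all $K+1$ rounds.
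\item \emph{Beacon test.} In each of $R$ rounds, node $u$ is a \emph{beacon} with probability $\gamma p_u$ and, independently, a \emph{jammer} with probability $\gamma q_u$. It transmits if it is either, and its message says whether it is a beacon. A node is \emph{cleared} if, in some round, it is a beacon or decodes one.
\item \emph{Update.} Multiply $q_u$ by $1/2$ if $u$ is crowded, and by $1+\eta$ if $u$ is cleared. If the result exceeds $\eta$, replace it by $\eta$.
\end{enumerate}
Let $q^t$ be the weights at the start of phase $t$. The value for the next epoch is
\[
p'_u=\frac1T\sum_{t:\ u\text{ is cleared in phase }t}q^t_u .
\]

An epoch takes $O(\log n)$ rounds. In the next two subsections we consider a single phase, and condition on the weights $q$ at its start.

\subsection{Crowds Lose Weight}

A node can be crowded only because of its own vicinity.

\begin{lemma}\label{L:near}
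Node $v$ is crowded with probability at most $2K\,q(N(v))$.
\end{lemma}
\begin{proof}
Suppose that $v$ decodes a sender in all rounds of a test. The first $K$ senders are distinct, lie within distance $1$ of $v$, and all transmit in the last round. By (\ref{E:sinr}), the sender $u$ decoded in the last round has $d(u,v)^{-\alpha}\ge K$, so $u\in N(v)$. The probability that a node of $N(v)$ transmits in some test is at most $\sum_j K2^{-j}q(N(v))$.
\end{proof}

In the other direction, a heavy region need not lose any weight, since a heavier one may drown it out. We therefore call $z\in Z$ \emph{dominant} if $\Phi_q(z)\ge1$ and $I_q(z)\le3C_0^2\Phi_q(z)$. Define
\[
X_z=\min\Big\{L,\ \frac12\sum_{u\text{ crowded}}q_ue^{-d(u,z)}\Big\}.
\]

\begin{lemma}\label{L:remove}
There are constants $\eta_0,c_2>0$, independent of $L$, such that if all weights are at most $\min\{\eta_0,1/K\}$, then $\Ex[X_z]\ge c_2\min\{\Phi_q(z),L\}$ for every dominant $z$.
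\end{lemma}
\begin{proof}
We use only the test $j$ with $2^j\le\min\{\Phi_q(z),L\}<2^{j+1}$. Let $x=q/2^j$ and $M=\Phi_x(z)\ge1$. Choose a constant $R_0\ge1$ such that $e^{-t}\le(1+t)^{-\alpha}/(6C_0^2)$ for $t\ge R_0$. Since $z$ is dominant, the nodes outside $B(z,R_0)$ contribute at most $M/2$ to $\Phi_x(z)$. Hence $x(B(z,R_0))\ge M/2$.

Let $\mu\in(0,1/2]$ be a small constant, chosen below, and assume $\eta_0<\mu$. Put $\rho_0=R_0(2\lambda\mu/M)^{1/\nu}$. We take $\mu$ small enough that $(2\rho_0)^\alpha\le1/4$ for all $M\ge1$. We first find a ball in which the expected interference is small, measured at the scale of the ball.

\begin{claim}\label{C:ball}
There are a node $y\in B(z,R_0+1)$ and a radius $r\in(0,\rho_0]$ such that $x(B(y,r))\ge\mu$ and $\sum_u x_ua(u)\le C_2\mu$, where $a(u)=(1+d(u,y)/r)^{-\alpha}$ and the constant $C_2$ does not depend on $\mu$.
\end{claim}
\begin{proof}
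Let $\rho(u)>0$ be the least radius with $x(B(u,\rho(u)))\ge\mu$. The ball $B(z,R_0)$ is covered by at most $\lambda(R_0/\rho_0)^\nu=M/(2\mu)$ balls of radius $\rho_0$ centered in it. So some $y_0\in B(z,R_0)$ has $\rho(y_0)\le\rho_0$. As in Ekeland's variational principle, let $y$ be a node minimizing $\rho(y)+\rho_0d(y,y_0)$, and let $r=\rho(y)$. Comparison with $y_0$ gives $r\le\rho_0$ and $d(y,y_0)\le1$. Comparison with any node $u$ gives $\rho(u)\ge r-\rho_0d(u,y)$.

Let $s=r/(2\rho_0)$. Every $u\in B(y,s)$ has $\rho(u)\ge r/2$, and thus $x(B(u,r/3))<\mu$. Cover $B(y,s)$ by such balls, with centers at pairwise distance at least $r/3$. By the area argument, $B(y,s)$ contributes $O(\mu)$ to the sum.

If $d(u,y)>s$, then $r/d(u,y)\le4\rho_0/(1+d(u,y))$, as one checks separately for $d(u,y)\le1$ and $d(u,y)>1$. So the remaining nodes contribute at most
\[
(4\rho_0)^\alpha I_x(y)\le(4\rho_0)^\alpha(R_0+2)^\alpha\cdot3C_0^2M=O(\rho_0^\nu M)=O(\mu). \qedhere
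\]
\end{proof}

Let $U=B(y,r)$ and $a_0=6^{-\alpha}/(4\beta)$. Fix $\mu$ so that also $KC_2\mu\le a_0/2$. Since $a(u)\ge2^{-\alpha}$ on $U$, we have $x(U)\le2^\alpha C_2\mu\le1$. Let $G=(2\beta K)^{1/\alpha}$. Call a tuple $(v,u_1,\dots,u_K)$ of distinct nodes of $U$ \emph{good} if $d(v,u_i)\ge G\,d(v,u_1)$ for all $i\ge2$.

For a good tuple, consider the event that each $u_i$ picks round $i$, while the other nodes that pick a round have total $a$-value below $a_0$. By Claim~\ref{C:ball} and Markov's inequality, it has probability at least $\frac12\prod_ix_{u_i}$. On this event, each of those other nodes $u$ has $d(u,y)>2r$, and therefore $d(u,v)\ge(d(u,y)+r)/3$. In particular, $v$ listens. Together with the noise, these nodes contribute at most
\[
1+\beta(3/r)^\alpha a_0\le\tfrac12(2r)^{-\alpha}
\]
to the right side of (\ref{E:sinr}). As $d(u_i,v)\le2r$, node $v$ decodes $u_i$ in round $i$. In the last round, $u_2,\dots,u_K$ contribute at most a further $\frac12d(u_1,v)^{-\alpha}$, so $v$ decodes $u_1$. Thus $v$ is crowded.

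For fixed $v$, the events of different tuples are disjoint. It follows that
\[
\Ex\big[x(\{v\in U: v\text{ crowded}\})\big]\ \ge\ \frac12\sum_{\text{good tuples}}x_v\prod_ix_{u_i}\ \ge\ \frac12\,\mu^{K+1}P,
\]
where $P$ is the probability that $K+1$ independent draws from $U$, with probabilities proportional to $x$, form a good tuple.

To bound $P$, make $n_0=K+\lceil\lambda G^\nu\rceil$ such draws, and set $\eta_0=\mu/n_0^2$. The draws are then distinct with probability at least $1/2$. If they are, let $v,u_1$ be a closest pair among them. At most $\lambda G^\nu$ draws lie within distance $G\,d(v,u_1)$ of $v$, so at least $K$ lie farther away. Hence some $K+1$ of the draws, in some order, form a good tuple. By the union bound, $P\ge1/(2n_0^{K+1})$.

Finally, $U\subseteq B(z,R_0+2)$ and $q(U)\le2^j\le L$. Therefore $\Ex[X_z]\ge\frac14e^{-R_0-2}\mu^{K+1}P\cdot2^j$, and the lemma follows from the choice of $j$.
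\end{proof}

\subsection{Beacons Add Little Weight}

For a node $z$, let $Y_z=\sum_{u\text{ cleared}}q_ue^{-d(u,z)}$. The point of the next lemma is that it holds however large the total weight is.

\begin{lemma}\label{L:add}
If $p$ is sparse and the constant $L$ is large enough, then $\Ex[e^{Y_z/L}]\le1+\eta$ for every node $z$.
\end{lemma}
\begin{proof}
Consider one round of the beacon test and condition on the set of beacons, which we may assume is non-empty. Assign every other node to a nearest beacon, the only one it can possibly decode. List the nodes assigned to beacon $b$ in order of distance from $b$, and let $k=\lceil2^\alpha\rceil$. If $k$ jammers precede $u$ in the list, they all lie within distance $2d(u,b)$ of $u$, and $u$ does not decode $b$. So the weight of the nodes that decode $b$ is at most $W_b$, the weight of the non-jammers in the list that are preceded by fewer than $k$ jammers.

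A stretch of the list of weight more than $s$ has no jammer with probability at most $e^{-\gamma s}$. Hence $W_b$ is stochastically dominated by a sum of $k$ independent exponential variables of rate $\gamma$. For $0\le t\le\gamma/2$ this gives $\Ex[e^{tW_b}]\le(1-t/\gamma)^{-k}\le e^{2kt/\gamma}$. The lists are disjoint, so the $W_b$ are independent.

Let $t_b=e^{1-d(b,z)}/L$, and assume $L\ge3ek/\gamma$. The nodes cleared in this round contribute at most $\sum_bt_b(1+W_b)$ to $Y_z/L$. The exponential of this sum has conditional expectation at most $\prod_be^{3kt_b/\gamma}$. Averaging over the beacons, and using $e^s-1\le2s$ on $[0,1]$, we get at most
\[
\prod_u\Big(1+\gamma p_u\cdot\frac{6kt_u}{\gamma}\Big)\le\exp\Big(\frac{6ek\,\Phi_p(z)}{L}\Big).
\]
The $R$ rounds are independent, so $\Ex[e^{Y_z/L}]\le\exp(6ekC_1R/L)$. This is at most $1+\eta$ for large $L$.
\end{proof}

\subsection{Overloads Do Not Last}

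From now on we consider an epoch that starts with a sparse $p$, and fix a node $v$. By ``w.h.p.'' we mean with probability at least $1-n^{-6}$. Define
\[
f(s)=L(e^{s/L}-1),\qquad V=\sum_{z\in Z}w(v,z)\,f(\Phi_q(z)),
\]
and let $V^t$ be the value of $V$ at the start of phase $t$. The function $f$ is convex, with $f(0)=0$ and $f(s)\ge s$. It is roughly linear below $L$, where a crowd loses a constant fraction of its weight. It is exponential above $L$, where gains and losses are both additive. By (\ref{E:loads}),
\begin{equation}\label{E:IV}
I_q(v)\le C_0V\qquad\text{and}\qquad Y_v\le\Phi_q(v)\le C_0^2V .
\end{equation}

\begin{lemma}\label{L:average}
Let $\Lambda\ge2C_0$ be a constant. If $C$ is large enough, then $\sum_{t=1}^T\min\{V^t,\Lambda\}\le18C_0T$ w.h.p.
\end{lemma}
\begin{proof}
Let $\kappa=c_2/8$. We first bound the change in one phase.

\begin{claim}\label{C:drift}
$\Ex[V^{t+1}\mid q^t]\le V^t-\kappa(V^t-8C_0)$.
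\end{claim}
\begin{proof}
Write $q=q^t$, fix $z\in Z$, and let $\Phi=\Phi_q(z)$. The value $\Phi'$ after the update is at most $\Phi-X_z+\eta Y_z$. By convexity,
\[
f(\Phi')\le f(\Phi)-\big[f(\Phi)-f(\Phi-X_z)\big]+\big[f(\Phi+\eta Y_z)-f(\Phi)\big].
\]
Since $X_z\le L$, the first bracket is at least $e^{\Phi/L}X_z/2$. Also $f(\Phi)\le e^{\Phi/L}\min\{\Phi,L\}$. By Lemma~\ref{L:remove}, the first bracket thus has expectation at least $c_2f(\Phi)/2$ if $z$ is dominant.

The second bracket equals $Le^{\Phi/L}(e^{\eta Y_z/L}-1)$. If $\Phi\le L$, it is at most $2e\eta\Phi\le6\eta f(\Phi)$, because $Y_z\le\Phi$. If $\Phi>L$, then $Le^{\Phi/L}\le2f(\Phi)$, and its expectation is at most $2\eta f(\Phi)$ by Lemma~\ref{L:add}.

It remains to see that dominant points carry much of $V^t$. Points with $\Phi_q(z)<1$ have $f(\Phi_q(z))\le2$, and contribute at most $2C_0$. Let $Z'$ be the set of the other non-dominant points. For $z\in Z'$, (\ref{E:loads}) gives $\sum_{y\in Z}w(z,y)\Phi_q(y)\ge3C_0\Phi_q(z)$. Convexity and $f(0)=0$ give $f(s')\ge(s'/s-1)f(s)$ for all $s>0$ and $s'\ge0$. With (\ref{E:kernel}), this yields
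\[
\sum_{y\in Z}w(z,y)f(\Phi_q(y))\ge2C_0\,f(\Phi_q(z)).
\]
Multiply by $w(v,z)$ and sum over $z\in Z'$. By (\ref{E:kernel}), the left side becomes at most $C_0V^t$, so $Z'$ contributes at most $V^t/2$. Altogether,
\[
\Ex[V^{t+1}\mid q^t]\le(1+6\eta)V^t-\frac{c_2}{2}\Big(\frac{V^t}{2}-2C_0\Big),
\]
and the claim follows from $6\eta\le\kappa$.
\end{proof}

Let $S_t=\sum_{i<t}(V^i-8C_0)/(V^i+\Lambda)$. By Claim~\ref{C:drift} and $1-s\le e^{-s}$, the sequence $(V^t+\Lambda)e^{\kappa S_t}$ is a supermartingale. The total initial weight is at most $1$, so $V^1\le2C_0\le\Lambda$. By Markov's inequality, $\kappa S_{T+1}\le\ln(2n^6)$ w.h.p. In that case, for large $C$,
\[
\sum_{t=1}^T\min\{V^t,\Lambda\}\le2\sum_{t=1}^T\frac{\Lambda V^t}{V^t+\Lambda}\le16C_0T+\frac{2\Lambda\ln(2n^6)}{\kappa}\le18C_0T. \qedhere
\]
\end{proof}

We apply the lemma with $\Lambda=\max\{V_0,L\ln(4L)\}$. Note that its bound does not depend on $L$. This keeps the constants from deteriorating from one epoch to the next.

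\subsection{Every Epoch Gains a Hop}

\begin{lemma}\label{L:epoch}
With probability at least $1-6n^{-6}$, both of the following hold.
\begin{enumerate}
\item[(i)] $\Phi_{p'}(v)\le C_1$.
\item[(ii)] If $p$ covers a node $v'$ with $d(v,v')\le1-\varepsilon$, then $v$ is informed and $p'$ covers $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the event of Lemma~\ref{L:average} and five further events that hold w.h.p.

(i) Let $Y^t$ be the value of $Y_v$ in phase $t$, so that $\Phi_{p'}(v)=\frac1T\sum_tY^t$. By (\ref{E:IV}),
\[
Y^t\le C_0^2\min\{V^t,\Lambda\}+(Y^t-\Lambda)_+ .
\]
By Lemma~\ref{L:add}, given the past, $e^{(Y^t-\Lambda)_+/L}$ has expectation at most $1+2e^{-\Lambda/L}\le e^{1/(2L)}$. Hence $\sum_t(Y^t-\Lambda)_+\le T$ except with probability $e^{-T/(2L)}$, that is, w.h.p. With Lemma~\ref{L:average}, this gives $\Phi_{p'}(v)\le18C_0^3+1$.

(ii) Call phase $t$ \emph{light} if $V^t\le V_0$. By Lemma~\ref{L:average}, at most $\tau T/2$ phases are not light. In a light phase, (\ref{E:kernel}), (\ref{E:loads}) and (\ref{E:IV}) show that every $u\in N(v)$ has
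\[
I_{\gamma(p+q)}(u)\le\gamma\,(C_0^2C_1+2^\alpha C_0V_0)=c_1 .
\]
Every $b\in N(v')$ lies within distance $1-\varepsilon/2$ of $u$. In a given round, consider the event that $b$ is a beacon and $u$ either equals or decodes $b$. By Lemma~\ref{L:thin}, it has probability at least $\gamma p_b/2$. These events are disjoint for different $b$, so the round clears $u$ with probability at least $\gamma c_0/2$. By the choice of $R$, \emph{a light phase clears each $u\in N(v)$ with probability at least $1/2$}. The same computation with $q=0$ shows that the announcement informs $v$ w.h.p.

Let $m=\tau/(2K)$, and call phase $t$ \emph{thick} if $q^t(N(v))\ge m$. In a phase that is not thick, $v$ is crowded with probability at most $\tau$, by Lemma~\ref{L:near}. In a light phase, the cleared fraction of $q^t(N(v))$ has mean at least $1/2$, so it is at least $1/4$ with probability at least $1/3$. Whether a phase is light or thick is determined at its start. By Azuma's inequality, each of the following therefore holds w.h.p.
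\begin{enumerate}
\item[(A)] The number of phases that clear $v$ is at least half the number of light phases, minus $T/10$.
\item[(B)] Node $v$ is crowded in at most $2\tau T$ phases that are not thick.
\item[(C)] The number of phases that clear weight at least $m/4$ in $N(v)$ is at least a third of the number of phases that are both light and thick, minus $\tau T/24$.
\end{enumerate}

Suppose that fewer than $\tau T$ phases are thick. By (A) and (B), $v$ is cleared at least $T/3$ times and crowded at most $3\tau T$ times. The cap $\eta$ is applied to $q_v$ only when $q_v^t>\eta/2$, hence only in thick phases, and $q_v$ does not decrease when it is applied. Since $q_v$ starts at $\eta/n$ and never exceeds $\eta$,
\[
\ln n\ \ge\ \Big(\frac T3-\tau T\Big)\ln(1+\eta)-3\tau T\ln2\ \ge\ \frac{\eta T}{10}.
\]
This is false for large $C$. So at least $\tau T$ phases are thick, and at least $\tau T/2$ are both light and thick. By (C), $p'(N(v))\ge(\tau/8)(m/4)=c_0$.
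\end{proof}

\begin{proof}[Proof of Thm.~\ref{T:upper}]
The initial vector $p$ is sparse and covers the source. Apply Lemma~\ref{L:epoch} to every node in each of the first $D<n$ epochs. Unless one application fails, after $i$ epochs the vector $p$ is sparse, and every node within $i$ hops of the source is informed and covered. The total failure probability is at most $6n^{-4}\le1/n$, and each epoch takes $O(\log n)$ rounds.
\end{proof}

\section{Conclusions}

Broadcast in the plain SINR model can be done in $O(\log n)$ rounds per hop, whatever the density of the network. Without spontaneous wake-up, the worst-case cost per hop cannot be brought below order $\log n/\log\log n$, even with a polylogarithmic additive term.

The remaining gap is widest when $D$ is polynomial in $n$. There our lower bound degenerates, since a wrong guess must jam the whole network. The hard instances also use exponentially small distances, and it would be useful to know how much of the bound survives when $\Delta$ is polynomial. Finally, the algorithm needs a source to supply its first beacon, so it does not decide whether a leader can be elected in $O(\log n)$ rounds for arbitrary placements.

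\end{document}
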